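\documentclass[prd,twocolumn,floats,floatfix,showpacs,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\q}{\hat q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{Simultaneous Geometrization of Accelerated Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{04.20.-q}

\begin{abstract}
We determine how many arbitrary congruences of accelerated world lines can be described as geodesics of one and the same effective metric. In four dimensions the answer is three. Three congruences with linearly independent velocities are locally geodesics of one Lorentzian metric, whatever the forces, while four generic congruences are geodesics of no metric on any open set. All three can be made time-like and irrotational near every point if they are analytic, and near every point of an open dense set if they are only smooth. The number drops to two if the paths are to be light rays, and to one for metrics of Gordon form. The polynomial metrics built from velocity and acceleration, which had been proposed for arbitrary forces, can fail even for a single congruence.
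\end{abstract}

\maketitle

\section{Introduction}

Gordon \cite{gordon} found in 1923 that light in a dielectric of refractive index $n$ and four-velocity $v^\mu$ follows the null geodesics of
\begin{equation}
\label{gordon}
\q_{\mu\nu}=g_{\mu\nu}-\left(1-n^{-2}\right)v_\mu v_\nu ,
\end{equation}
where $g_{\mu\nu}$ is the background metric. Novello and Bittencourt \cite{nb,dragged,bridge} later proposed to remove in the same manner any force acting on a congruence of bodies, using metrics built from the velocity and the acceleration of the congruence. They solved the problem when the acceleration is a gradient, and argued that the general case is also solvable.

That a single congruence is locally geodesic for \emph{some} metric follows from the criterion of Wadsley and Sullivan \cite{wadsley,sullivan}. At the other extreme, a family with one path in every direction is generically not metrizable \cite{bde,km}, and there are related no-go results for universal forces \cite{wm,mulder}. In between, finitely many congruences have been studied on surfaces \cite{gl}, under the extra requirement of mutual orthogonality \cite{levine}, and as data from which an existing metric is reconstructed \cite{matveev}.

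A metric deserves to replace a force only if it serves for bodies in different states of motion. This raises a question that, to our knowledge, has not been answered: how many arbitrary congruences can share one effective metric? We shall see that the number is three, and that it decreases as the geometry is restricted:
\begin{center}
\begin{tabular}{lc}
\hline
Effective geometry & Congruences\\
\hline
Any Lorentzian metric & 3\\
Any Lorentzian metric, all paths null & 2\\
Gordon metric, up to a conformal factor & 1\\
Polynomial in velocity and acceleration & 0\\
\hline
\end{tabular}
\end{center}
Each entry is the largest number of congruences with independent velocities that can always be geometrized locally. We begin with one congruence, then construct the metric for three, and finally show that the entries cannot be increased. The existence theorem needed for smooth data is proved in the appendix.

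\section{Geodesic conditions for a congruence}

The background is four-dimensional, with signature $(+,-,-,-)$, and all fields are smooth. A congruence is the family of integral curves of a future-directed time-like field $X$. We write $X\phi$ for the derivative of $\phi$ along $X$, and $X^\flat=g(X,\cdot)$. A metric $\q$ \emph{geometrizes} the congruence if these curves are geodesics of $\q$, up to parametrization.\footnote{We keep the world lines fixed. Ref.~\cite{nb} fixes the covector $u_\mu$ and follows the integral curves of $\q^{\mu\nu}u_\nu$. These are the world lines of the bodies only if that vector is parallel to $u^\mu$.}

Set $\theta=\q(X,\cdot)$ and $N=\theta(X)$. Since $\q(\hat\nabla_XX,\cdot)=i_Xd\theta+\frac12dN$, the geodesic condition is
\begin{equation}
\label{geo}
i_Xd\theta+\tfrac12\,dN\ \propto\ \theta .
\end{equation}
Where $N\neq0$ we may normalize $X$, and Eq.~(\ref{geo}) takes the Wadsley--Sullivan form
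\begin{equation}
\label{ws}
i_X\,d\big(\theta/\sqrt{|N|}\big)=0 .
\end{equation}
In particular, Eq.~(\ref{geo}) holds in each of the following situations:
\begin{align}
\theta&=(X\phi)\,d\phi,&& X\phi\neq0, \label{massive}\\
\theta&=f\,dS,&& XS=0. \label{light}
\end{align}
In the first, the paths are time-like and irrotational in $\q$, with proper time $\phi$. In the second, they are light rays with phase $S$.

\section{One congruence}

\subsection{Polynomial metrics}

Let $u$ be the unit velocity and $a$ the acceleration. The most general metric of Refs.~\cite{nb,dragged} is
\begin{equation}
\label{poly}
\q_{\mu\nu}=A\,g_{\mu\nu}+B\,u_\mu u_\nu+\Delta\,a_\mu a_\nu+\Lambda\,a_{(\mu}u_{\nu)},
\end{equation}
where we allow the four coefficients to be arbitrary functions. Section V of Ref.~\cite{dragged} argues that $B,\Delta,\Lambda$ can always be matched to the three components of the acceleration. However, Eq.~(\ref{geo}) involves only $\theta$, which is a combination of $u^\flat$ and $a^\flat$ and so contains just two free functions. Let us show that this is not enough.

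Take Minkowski space-time, $g=2\,d\zeta\,ds-(dy^1)^2-(dy^2)^2$, and two Airy functions $E_i(\zeta)$ with
\[
E_i''=-\zeta E_i,\qquad E_1E_2'-E_2E_1'=1 .
\]
With $b_i'=E_i$, consider the unit field
\begin{equation}
\label{beam}
u=\partial_\zeta+b_i\,\partial_i+\tfrac12(1+b_ib_i)\,\partial_s .
\end{equation}
Put $\varepsilon^i=dy^i-b_i\,d\zeta$, so that $d\varepsilon^i=0$ and $\varepsilon^i(u)=0$. Then
\[
du^\flat=-d\zeta\wedge E_i\,dy^i,\qquad a^\flat=i_udu^\flat=-E_i\varepsilon^i .
\]
Thus $u$ is a beam of identical charges moving under the Lorentz force of a plane electromagnetic wave. For $\vartheta=f\,u^\flat+h\,E_i\varepsilon^i$ we obtain
\begin{equation}
\label{iu}
i_ud\vartheta=(uf)\,u^\flat-df+(uh-f)E_i\varepsilon^i+hE_i'\varepsilon^i .
\end{equation}
Suppose that a metric (\ref{poly}) geometrizes $u$ on some open set. There are two possibilities.\\

\underline{Null case}: if $N\equiv0$, then $\theta=hE_i\varepsilon^i$ with $h\neq0$. Equations (\ref{geo}) and (\ref{iu}) make $E'$ parallel to $E$, which contradicts the Wronskian condition.\\

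\underline{Non-null case}: on an open set where $N\neq0$, Eq.~(\ref{ws}) provides a form $\vartheta$ with $f\neq0$ and $i_ud\vartheta=0$. Introduce
\begin{gather*}
L=\partial_s,\qquad K=u-L,\qquad e_i=\partial_i+b_iL,\\
P=E_1e_2-E_2e_1,\qquad Q=E_1'e_2-E_2'e_1 .
\end{gather*}
The field $L$ commutes with all of these. Moreover $L\zeta=0$, $K\zeta=1$ and
\[
[K,P]=Q,\qquad [K,Q]=-\zeta P-L .
\]
Evaluating (\ref{iu}) on $K$ and on $e_i$ gives $Kf=0$ and $e_if=(uh-f)E_i+hE_i'$. The latter is equivalent to $h=Pf$ and $Qf=f-uh$. Since $uh=(K+L)Pf=Qf+LPf$, we arrive at
\begin{equation}
\label{first}
LPf+2Qf=f .
\end{equation}
We now apply $K$ repeatedly, simplifying the second step with Eq.~(\ref{first}) and the fifth with the third:
\begin{align*}
LQf-2\zeta Pf-2Lf&=0,\\
\zeta f+L^2f+2Pf&=0,\\
f+2Qf&=0,\\
\zeta Pf+Lf&=0,\\
2Pf-\zeta f&=0,\\
2Qf-f&=0 .
\end{align*}
The third and the last lines give $f=0$, a contradiction. We conclude:\\

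\noindent\textbf{Result 1.} \textit{No metric of the form (\ref{poly}) geometrizes the beam (\ref{beam}) on any open set.}

\subsection{Moving dielectrics}

Gordon's own metric does better, because the velocity of the dielectric need not be that of the bodies. Let $u$ be any unit time-like field and $n>1$ any function. Locally there is $S$ with $uS=0$ and $dS\neq0$. Let $e$ be the unit space-like covector along $dS$, and set
\begin{equation}
\label{flow}
v^\flat=\frac{u^\flat-e/n}{\sqrt{1-n^{-2}}} .
\end{equation}
This is a unit time-like covector. The metric (\ref{gordon}) then gives $\q(u,\cdot)=e/n$, which has the form (\ref{light}).

There is also a global version. A stably causal background has a function $T$ with time-like gradient \cite{bs}. Write $dT=(uT)(u^\flat+b)$, where $b(u)=0$ and $-1<b\cdot b\le0$. With $w=(u^\flat-b)/\sqrt2$, define
\[
\q=2(uT)^2\,(g-w\otimes w).
\]
Since $0<w\cdot w\le1/2$, this is conformal to a Gordon metric with $1<n\le\sqrt2$. It satisfies $\q(u,\cdot)=(uT)\,dT$, which has the form (\ref{massive}). Therefore:\\

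\noindent\textbf{Result 2.} \textit{Every congruence is locally a congruence of light rays in a moving dielectric of any prescribed index $n>1$. On a stably causal background it consists globally of time-like geodesics of a metric conformal to a Gordon metric.}

\section{Three congruences}

Let $X_1,X_2,X_3$ be linearly independent at a point $p$. Near $p$ they span a field of hyperplanes $D=\ker\alpha$. Suppose that we have three one-forms $\theta_i$ for which the matrix
\begin{equation}
\label{gram}
G_{ij}=\theta_i(X_j)
\end{equation}
is symmetric, with signature $(+,-,-)$. Let $G^{ij}$ be its inverse and define
\begin{equation}
\label{metric}
\q=\sum_{i,j}G^{ij}\,\theta_i\otimes\theta_j-\alpha\otimes\alpha .
\end{equation}
Then $\q(X_i,\cdot)=\theta_i$. The metric equals $G$ on $D$ and is negative on the common kernel of the $\theta_i$, which is the orthogonal complement of $D$. Hence it is Lorentzian. It only remains to find forms of type (\ref{massive}) or (\ref{light}) that make (\ref{gram}) symmetric and of the right signature.

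\subsection{Time-like paths}

For $\theta_i=(X_i\phi_i)\,d\phi_i$, symmetry means
\begin{equation}
\label{system}
(X_i\phi_i)(X_j\phi_i)=(X_j\phi_j)(X_i\phi_j),
\end{equation}
with $(ij)=(12),(23),(31)$ and no summation. These are three equations for three unknowns. We seek a solution with $X_j\phi_i(p)=c_{ij}$, where $c$ is a symmetric matrix with unit diagonal and signature $(+,-,-)$. Then $G(p)=c$, and the signature is correct near $p$.

The linearization of Eq.~(\ref{system}) at $p$ is
\[
(c_{ij}X_i+X_j)\,\delta\phi_i-(c_{ij}X_j+X_i)\,\delta\phi_j .
\]
Its symbol $M(k)$ depends on the covector $k$ only through $k_i=k(X_i)$, and
\begin{align}
\det M={}&(c_{12}k_1+k_2)(c_{23}k_2+k_3)(c_{31}k_3+k_1)\nonumber\\
&-(c_{12}k_2+k_1)(c_{23}k_3+k_2)(c_{31}k_1+k_3).\label{cubic}
\end{align}
We treat analytic and smooth data separately.\\

\underline{Case $A$}: the fields $X_i$ are real-analytic. Normalize them at $p$ and take $c_{ij}=g(X_i,X_j)|_p$, so that $c_{ij}>1$ for $i\ne j$. The coefficients of $k_1^2k_2$ and $k_1k_2^2$ in Eq.~(\ref{cubic}) are $c_{12}c_{23}-c_{31}$ and $c_{23}-c_{12}c_{31}$. They cannot both vanish, since $c_{12}>1$.

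Hence there is a coordinate $t$ with $\det M(dt)\neq0$, and Eq.~(\ref{system}) can be solved for $\partial_t\phi_i$. The Cauchy--Kovalevskaya theorem gives an analytic solution with $d\phi_i(p)=X_i^\flat(p)$. If $\alpha(p)$ is chosen to be a unit covector, Eq.~(\ref{metric}) yields $\q=g$ at $p$.\\

\underline{Case $B$}: the fields are only smooth. As in other local problems of geometry \cite{bgy,dy}, we use the freedom at $p$ to make the system hyperbolic. Choose
\begin{equation}
\label{choice}
c_{12}=4,\qquad c_{23}=c_{31}=2 .
\end{equation}
This matrix has an indefinite $2\times2$ block and determinant $9$, so its signature is $(+,-,-)$. The cubic now factorizes:
\begin{equation}
\label{factor}
\det M=6\,(k_1-k_2)\,(k_1k_2+k_3^2).
\end{equation}
Let $\tau\in D_p^*$ satisfy $\tau_1\tau_2+\tau_3^2<0$, which implies $\tau_1\neq\tau_2$. Let $k\in D_p^*$ be independent of $\tau$. The second factor is a Lorentzian quadratic form for which $\tau$ is time-like, so it has two distinct real zeros on the line $k+\lambda\tau$. The first factor has one zero. It differs from the other two, because both factors vanish together only at the origin. Thus $\det M(k+\lambda\tau)$ has three distinct real roots $\lambda$.

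The system is nevertheless not strictly hyperbolic in space-time, since $M(\alpha)=0$. To control this degenerate direction we need a normal form for $D$. Call $p$ \emph{regular} if either $\alpha\wedge d\alpha\neq0$ at $p$, or $\alpha\wedge d\alpha\equiv0$ near $p$. The remaining points form the boundary of an open set, so the regular points are open and dense. By the theorems of Frobenius and Pfaff \cite{eds}, a regular point is the origin of coordinates $(t,x^1,x^2,x^3)$ in which $\alpha\propto dx^3-\sigma t\,dx^2$, with $\sigma=0$ or $1$. Then $D$ is spanned by
\begin{equation}
\label{frame}
\partial_t,\qquad Y_1=\partial_1,\qquad Y_2=\partial_2+\sigma t\,\partial_3 .
\end{equation}

We claim that $dt|_{D_p}$ can be taken to be a covector $\tau$ as above. For $\sigma=0$ a linear change of $(t,x^1,x^2)$ achieves this. For $\sigma=1$, write $\partial_1=\sum w_iX_i$ at $p$. Relabel the fields so that $w_3\neq0$, and multiply $X_3$ by a small positive constant so that $|w_3|>|w_1-w_2|$. This is done before imposing (\ref{choice}), and does not change the congruences. The covector
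\[
\tau=\big(1,\,-1,\,(w_2-w_1)/w_3\big)
\]
satisfies $\tau_1\tau_2+\tau_3^2<0$ and $\tau(\partial_1)=0$. It is therefore the restriction of $d\tilde t$ for a linear combination $\tilde t$ of $t$ and $x^2$. Complete $\tilde t$ to an area-preserving linear change $(t,x^2)\to(\tilde t,\tilde x^2)$. The form $t\,dx^2-\tilde t\,d\tilde x^2$ is exact and can be absorbed into $dx^3$. This preserves the normal form and proves the claim.

Since $M(\tau)$ is invertible, Eq.~(\ref{system}) is locally equivalent to
\begin{equation}
\label{evol}
\partial_t\phi=F(t,x,Y_1\phi,Y_2\phi),\qquad\phi=(\phi_1,\phi_2,\phi_3).
\end{equation}
Let $A_0^j$ be the derivative of $F$ with respect to $Y_j\phi$ at the chosen data. The eigenvalues of $\eta_1A_0^1+\eta_2A_0^2$ are the roots of $\det M(k+\lambda\tau)$, where $k(\partial_t)=0$ and $k(Y_j)=\eta_j$. They are real and distinct for $\eta\neq0$. The appendix shows that under this condition Eq.~(\ref{evol}) has a smooth local solution with the prescribed values of $Y_j\phi$ at $p$.

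\subsection{Two light beams and one massive beam}

If two of the congruences are allowed to become null, no regularity of $p$ is needed.\\

\underline{Case $C$}: for $i=1,2$, choose $S_i$ with $X_iS_i=0$, and with $X_jS_i(p)=1$ for $j\neq i$. Define
\[
Z=(X_2S_1)(X_3S_2)\,X_1-(X_1S_2)(X_3S_1)\,X_2 .
\]
Since $Z(p)=X_1-X_2\neq0$, there is $\phi$ with $Z\phi=0$ and $X_j\phi(p)=1$ for all $j$. Set
\[
\theta_i=\frac{(X_3\phi)(X_i\phi)}{X_3S_i}\,dS_i\quad(i=1,2),\qquad\theta_3=(X_3\phi)\,d\phi .
\]
Then $G_{i3}=G_{3i}$ identically, and $G_{12}-G_{21}$ is a multiple of $Z\phi$, hence zero. At $p$ we have $G_{11}=G_{22}=0$ and all other entries equal $1$. This matrix has an indefinite $2\times2$ block and determinant $1$, so its signature is $(+,-,-)$.

The three cases together give our main result.\\

\noindent\textbf{Result 3.} \textit{Let three smooth congruences have linearly independent velocities at $p$.}

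\textit{(a) Near $p$ they are geodesics of one smooth Lorentzian metric. Any two of them can be made null, and the third time-like.}

\textit{(b) If $p$ is regular, there is a smooth Lorentzian metric near $p$ in which all three are time-like, geodesic and irrotational.}

\textit{(c) If the congruences are analytic, the conclusion of (b) holds at every $p$, with an analytic metric that equals $g$ at $p$.}\\

Note that no force law enters. The three beams may be made of different particles and driven by unrelated fields. Some transversality is necessary, since two tangent world lines with different accelerations can never be geodesics of the same metric.

Two smooth congruences with independent velocities can be made time-like geodesics near every point. Indeed, let $\alpha_1,\alpha_2$ span their annihilator and put $\alpha=\alpha_1+h\alpha_2$ with $h(p)=0$. At $p$ we have $\alpha\wedge d\alpha=\alpha_1\wedge(d\alpha_1+dh\wedge\alpha_2)$, which is nonzero for a suitable $dh$. Case $B$ then applies with any third field that completes a frame of $\ker\alpha$.

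\section{Obstructions}

We now show that these numbers are optimal, by the classical method of counting Taylor coefficients (compare Ref.~\cite{km} for full families of paths). Use coordinates in which $t$ is a time function of the background, and write each congruence as $X=\partial_t+V^a\partial_a$. It is geodesic if and only if
\begin{equation}
\label{euler}
\partial_tV^a+V^b\partial_bV^a=\big(V^a\hat\Gamma^0_{\mu\nu}-\hat\Gamma^a_{\mu\nu}\big)X^\mu X^\nu .
\end{equation}
Fix a point $p$ on the slice $t=t_0$. We call the derivatives of a function at $p$, up to order $r$, its $r$-jet. A function of four variables has $d_4=\binom{r+4}{4}$ such derivatives, and a function of three has $d_3=\binom{r+3}{3}$. Thus $d_4=(r+4)\,d_3/4$.

Differentiate Eq.~(\ref{euler}) and use induction on the number of time derivatives. The $r$-jet of $V$ is then a rational function of the $r$-jet of $\q$ and the $r$-jet of $V|_{t=t_0}$. The only denominators are powers of $\det\q(p)$.

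Suppose that the jet of $\q$ is a polynomial function of $m$ parameters, and that there are $\ell$ congruences. Their $3\ell d_4$ derivatives are rational functions of $m+3\ell d_3$ variables. If
\begin{equation}
\label{count}
m+3\ell\,d_3<3\ell\,d_4 ,
\end{equation}
these functions are algebraically dependent. There is then a nonzero polynomial $R_p$ in the $r$-jets of the velocities that vanishes whenever such a metric exists near $p$. We apply this three times.\\

\underline{Case I}: four congruences and an arbitrary metric, of any signature. Here $\ell=4$ and $m=10d_4$. Condition (\ref{count}) becomes $d_4>6d_3$, which holds for $r=21$.\\

\underline{Case II}: two congruences and $\q=A\,g+B\,v^\flat\otimes v^\flat$, where $A$, $B$ and the time-like field $v$ are arbitrary. Absorbing the scale of $v$ into $B$ leaves five functions, so $\ell=2$ and $m=5d_4$. Again $r=21$ suffices.\\

\underline{Case III}: three independent congruences, all null in $\q$. Replace $\q$ by $f\q+\rho\,\alpha\otimes\alpha$, with $f(p)=1$ and $\rho(p)=0$. This multiplies each $\theta_i$ by $f$ and keeps $N=0$, so Eq.~(\ref{geo}) still holds.

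The tensors $\q$ and $\alpha\otimes\alpha$ are linearly independent at $p$. We can therefore choose $f$ and $\rho$ so that some pair of coordinate components of the new metric is constant. This leaves $m=8d_4+2$. With $\ell=3$, condition (\ref{count}) reads $d_4-9d_3>2$, which holds for $r=33$. We take for $R_p$ the product of the polynomials for all possible pairs, times a $3\times3$ minor of the velocities. The last factor covers dependent triples.\\

In each case the condition $R_p\neq0$ is open in the Whitney $C^\infty$ topology. It is also dense, since we may add to the velocities a small polynomial times a cutoff. Imposing it on a countable dense set of points defines a residual set of congruences, which we call generic. We have proved:\\

\noindent\textbf{Result 4.} \textit{On no open set are}

\textit{(a) four generic congruences geodesics of a common smooth metric;}

\textit{(b) three generic congruences null geodesics of a common smooth metric;}

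\textit{(c) two generic congruences geodesics of a common metric conformal to a Gordon metric.}\\

Analyticity does not remove the obstruction (a). In Case I the polynomial $R_p$ does not depend on $p$. Start from four inertial beams in a bounded region, and add to their velocities arbitrarily small polynomials of degree at most $21$ that make $R_p\neq0$ at one point. Then $R_p$ is a nonzero polynomial function of position, so it vanishes on no open set.

\subsection*{Application: four beams in the same force field}

An explicit instance can be obtained from a result of Contatto and Dunajski \cite{cd}. They showed that the solutions of the first Painlev\'e equation,
\begin{equation}
\label{PI}
\ddot x=6x^2+t ,
\end{equation}
are not the geodesics of any two-dimensional metric.

In Minkowski space-time, take four beams that move along $x$ according to Eq.~(\ref{PI}), with four distinct subluminal velocities at each point. Suppose that they were causal geodesics of a Lorentzian $\q$. Each $(t,x)$ plane would be time-like, and the paths would be geodesics of its induced metric. The geodesic equation of that metric gives $\ddot x$ as a cubic polynomial in $\dot x$. This polynomial agrees with Eq.~(\ref{PI}) at four values of $\dot x$, and hence identically, which is impossible.

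\section{Conclusion}

The elimination of forces by a change of metric extends from one congruence to three, and no further. For three massive beams it reduces to the determined system (\ref{system}), whose unknowns are the three effective proper times. Light rays allow two congruences. A moving isotropic dielectric allows one, through the explicit flow (\ref{flow}), whereas the polynomial metrics of Refs.~\cite{nb,dragged} do not cover even every single congruence. The construction is kinematical, and no field equation is imposed on $\q$.

Some questions remain open. For smooth, non-analytic data we have not decided whether all three congruences can be made time-like at the nowhere dense set of non-regular points. We have also not treated three linearly dependent velocities, nor the global problem for more than one congruence.

\section*{APPENDIX: Smooth Solutions of the Evolution System}

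We prove the following statement. \textit{Let $Y_j$ be as in Eq.~(\ref{frame}), and let $F(t,x,p_1,p_2)$ be smooth near $(0,0,p^0)$, with values in $\mathbb R^3$. Put $A_0^j=\partial F/\partial p_j$ at that point. If $\eta_jA_0^j$ has three distinct real eigenvalues for every real $\eta\neq0$, then Eq.~(\ref{evol}) has a smooth solution near the origin with $Y_j\phi(0)=p_j^0$.}

Linear systems that are strictly hyperbolic only transversally to a set of multiple characteristics were studied by Nishitani \cite{nishitani}. For the nonlinear problem we need an estimate without loss of derivatives, and we derive it directly. The bounded arctangent weight used below is borrowed from the ghost-weight method \cite{alinhac} and from the stability theory of shear flows \cite{zillinger}.

\subsection*{The energy estimate}

We work on $[-1,1]\times\mathbb T^3$ and allow any $\sigma\in[0,1]$. Let $\mathcal P=\partial_t-A^j(t,x)Y_j$, where for all $t$
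\begin{equation}
\label{small}
\|A^j-A_0^j\|_{C^8(\mathbb T^3)}+\|\partial_tA^j\|_{C^8(\mathbb T^3)}\le\delta .
\end{equation}
We claim that there are $\delta,C>0$, depending only on $A_0^j$, such that in the $L^2$ norm
\begin{equation}
\label{energy}
\|\psi(t_1)\|\le C\|\psi(t_0)\|+C\,\Big|\int_{t_0}^{t_1}\|\mathcal P\psi\|\,dt\,\Big| .
\end{equation}

On $e^{i\xi\cdot x}$ the field $Y_j$ acts as $i\eta_j$, where $\eta=(\xi_1,\xi_2+\sigma t\xi_3)$. Write $\jb{z}=(1+|z|^2)^{1/2}$. A symbol $s(x,\xi)$ defines the operator $\Op(s)$ with matrix elements $\tilde s(\xi-\xi',\xi')$, where the tilde denotes Fourier coefficients in $x$. By Schur's test, an operator is bounded if its elements are dominated by a summable function of $l=\xi-\xi'$.

We write $\eta'$ for the value of $\eta$ at $\xi'$. On the segment from $\xi'$ to $\xi$ we have $\jb{\eta'}\le C\jb{l}\jb{\eta}$. Therefore any function with $|\nabla_\xi s|\le C/\jb{\eta}$ satisfies
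\begin{equation}
\label{lip}
|s(\xi)-s(\xi')|\,\jb{\eta'}\le C\jb{l}^2 .
\end{equation}

Define the weights
\begin{gather*}
\mu=\frac{\xi_3}{\jb{\xi}}\arctan\frac{\eta_2}{\jb{\eta_1}},\qquad
\beta=1+\sigma\,\frac{\jb{\xi}\jb{\eta_1}}{\jb{\eta}^2},\\
\nu=1+\partial_t\mu=1+\sigma\,\frac{\xi_3^2\,\jb{\eta_1}}{\jb{\xi}\jb{\eta}^2}.
\end{gather*}
Then $|\mu|\le\pi/2$ and $|\nabla_\xi\mu|\le C/\jb{\eta}$. Since $\jb{\xi}\le3\max(\jb{\eta},|\xi_3|)$, we also have $\nu\le\beta\le9\nu$. Peetre's inequality gives $\beta(\xi')\le C\jb{l}^4\beta(\xi)$, and so
\begin{equation}
\label{temp}
\beta(\xi')\le C\jb{l}^2\,\nu(\xi)^{1/2}\,\nu(\xi')^{1/2}.
\end{equation}

For small $\delta$ the matrix $\eta_jA^j$ has simple real eigenvalues, with spectral projectors $\Pi_1,\Pi_2,\Pi_3$. Set $S=\sum_k\Pi_k^T\Pi_k$ for $|\eta|\ge1$, and interpolate with a radial cutoff to the identity near $\eta=0$. Then $S$ is symmetric and $S\ge1/3$. The matrix $H=S\,\eta_jA^j$ is symmetric for $|\eta|\ge1$.

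For $|\eta|\geq1$, $S$ depends on $\eta$ only through its polar angle, whose $\eta_2$-derivative is $\eta_1/|\eta|^2$. Hence
\[
|\nabla_\xi S|\le C/\jb{\eta},\qquad|\partial_tS|\le C\beta,\qquad|S-S_0|\le C\delta ,
\]
where $S_0$ is built from $A_0^j$ and does not depend on $x$. The same bounds hold for $x$-derivatives up to order $8$. The Fourier coefficients therefore obey them with an extra factor $\jb{l}^{-8}$.

Let $\Sigma=\frac12(\Op(S)+\Op(S)^*)$. We need the following estimates, with $c>0$:
\begin{gather}
|\langle(\partial_t\Sigma)\chi,\chi\rangle|\le C_1\|\nu^{1/2}\chi\|^2,\label{ea}\\
\langle\Sigma\chi,\chi\rangle\ge c\|\chi\|^2,\quad
\mathrm{Re}\langle\Sigma\nu\chi,\chi\rangle\ge c\|\nu^{1/2}\chi\|^2,\label{eb}\\
|\mathrm{Re}\langle\Sigma A^jY_j\chi,\chi\rangle|\le C\|\chi\|^2.\label{ec}
\end{gather}
The first follows from Eq.~(\ref{temp}) and Schur's test. For (\ref{eb}), the multiplier $S_0\ge1/3$ commutes with $\nu$. The remainder $\Sigma-S_0$ has elements $O(\delta\jb{l}^{-8})$, and is absorbed for small $\delta$ by means of Eq.~(\ref{temp}).

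The proof of (\ref{ec}) has three steps. First, $\Op(S)^*$ has elements $\tilde S(l,\xi)$. By Eq.~(\ref{lip}), $(\Sigma-\Op(S))Y_j$ has elements $O(\jb{l}^{-6})$ and is bounded. Since $[A^j,Y_j]$ is bounded, we may replace $\Sigma$ by $\Op(S)$.

Second, $\Op(S)A^jY_j-\Op(iH)$ has elements
\[
\sum_{l'}\big[\tilde S(l-l',\xi'+l')-\tilde S(l-l',\xi')\big]\tilde A^j(l')\,i\eta_j' .
\]
By Eq.~(\ref{lip}) they are at most $C\sum_{l'}\jb{l-l'}^{-8}\jb{l'}^{-6}$, which is summable in $l$.

Third, the antisymmetric part of $H$ is supported in $|\eta|\le1$ and gives a bounded operator. The symmetric part $H_s$ has bounded $\xi$-gradient, so $\Op(H_s)-\Op(H_s)^*$ has elements $O(\jb{l}^{-7})$. Thus $\Op(iH)$ is skew-adjoint up to a bounded operator, which proves (\ref{ec}).

Now put $\chi=W\psi$, where $W=e^{-\kappa(t+\mu)}$ is a Fourier multiplier that is bounded above and below. Then
\[
\partial_t\chi=-\kappa\nu\chi+A^jY_j\chi+[W,A^j]Y_j\psi+W\mathcal P\psi .
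\]
The operator $[W,A^j]Y_j$ is bounded, by Eq.~(\ref{lip}) applied to $W$. For $\mathcal E=\langle\Sigma\chi,\chi\rangle$, Eqs.~(\ref{ea})--(\ref{ec}) give
\[
\dot{\mathcal E}\le(C_1-2\kappa c)\|\nu^{1/2}\chi\|^2+C_\kappa\big(\mathcal E+\mathcal E^{1/2}\|\mathcal P\psi\|\big).
\]
Choose $\kappa=C_1/2c$. Gronwall's lemma yields Eq.~(\ref{energy}) for $t_1>t_0$, and the opposite sign of $\kappa$ yields it for $t_1<t_0$.

The estimate survives the addition of bounded terms of order zero. For smooth $A^j$, commutation with the multiplier $\jb{\xi}^s$ extends it to every Sobolev space $H^s$. It also holds for the adjoint, because the transposed matrices satisfy the same hypothesis. The usual duality argument \cite{hormander} then gives a unique smooth solution of the linear Cauchy problem with smooth data.

\subsection*{The nonlinear problem}

Subtracting $p_1^0x^1+p_2^0x^2$ from $\phi$, we may assume $p^0=0$. The rescaled function $\psi(t,x)=\epsilon^{-1}\phi(\epsilon t,\epsilon x)$ must solve $\partial_t\psi=F(\epsilon t,\epsilon x,Y\psi)$, with $\sigma$ replaced by $\epsilon\sigma$ in $Y_2$. Let $\varpi(x)$ be a smooth periodic map equal to $x$ near the origin. It suffices to solve, on $[-1,1]\times\mathbb T^3$,
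\[
\partial_t\psi=F_\epsilon(t,x,Y\psi)\equiv F(\epsilon t,\epsilon\varpi(x),Y\psi),\qquad\psi|_{t=0}=0 .
\]
We first solve the differentiated system for the one-form $v=v_a\,dx^a$, which is to become $d\psi$:
\begin{equation}
\label{quasi}
\partial_tv_a=A^jY_jv_a+B_a,\qquad v|_{t=0}=0 .
\end{equation}
Here $A^j=\partial F_\epsilon/\partial p_j$ and $B_a=\partial F_\epsilon/\partial x^a$ are evaluated at $p_j=v(Y_j)$. As a function of $(t,x,v)$, $B_a$ is $O(\epsilon)$ together with all its derivatives.

Start from $v^{(0)}=0$, and define $v^{(k+1)}$ by the linear system whose $A^j$ and $B_a$ are evaluated at $v^{(k)}$. Suppose that, for all $t$,
\[
\|v^{(k)}\|_{H^{12}}+\|\partial_tv^{(k)}\|_{H^{11}}\le\epsilon^{1/2}.
\]
Since $H^{11}\subset C^8$, condition (\ref{small}) holds for small $\epsilon$. The derivatives $\partial_x^\gamma$ commute with $Y_j$. For $|\gamma|\le s$, Moser's inequality \cite{taylor} states that
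\[
\|[\partial_x^\gamma,A]Yv\|\le C_s\big(\|\nabla A\|_\infty\|v\|_{H^s}+\|\nabla A\|_{H^{s-1}}\|\nabla v\|_\infty\big).
\]
With Eq.~(\ref{energy}) this gives $\|v^{(k+1)}\|_{H^{12}}\le C\epsilon$. The equation then gives $\|\partial_tv^{(k+1)}\|_{H^{11}}\le C\epsilon$, so the induction closes for small $\epsilon$.

For $s>12$, the same inequality and Moser's estimate for compositions yield
\[
\|v^{(k+1)}(t)\|_{H^s}\le C_s\Big|\int_0^t\!\big(1+\|v^{(k)}\|_{H^s}+\|v^{(k+1)}\|_{H^s}\big)dt'\Big| .
\]
Hence every $H^s$ norm is bounded uniformly in $k$. Applying Eq.~(\ref{energy}) to differences gives
\[
\sup_t\|v^{(k+1)}-v^{(k)}\|\le C\epsilon\,\sup_t\|v^{(k)}-v^{(k-1)}\| .
\]
By interpolation the sequence converges in every $H^s$, and its limit is a smooth solution of Eq.~(\ref{quasi}).

It remains to recover $\psi$. Let $\omega=dv$, where $d$ acts on $x$ only. By Cartan's formula, Eq.~(\ref{quasi}) reads
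\[
\partial_tv=d\big[F_\epsilon(t,x,v(Y))\big]+A^j\,i_{Y_j}\omega .
\]
Its exterior derivative is
\[
\partial_t\omega=A^jY_j\omega+dA^j\wedge i_{Y_j}\omega,\qquad\omega|_{t=0}=0 ,
\]
so Eq.~(\ref{energy}) gives $\omega=0$. The function $\psi=\int_0^tF_\epsilon(t',x,v(Y))\,dt'$ therefore satisfies $d\psi=v$. It solves the rescaled equation with zero initial data, which completes the proof.

\end{document}
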